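\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Gaussian weights and converse theorems]
{Gaussian Weights and the Converses of Pr\'ekopa's and Berndtsson's Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
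Xu and Yang proved that if the conclusion of Pr\'ekopa's theorem, or of
Berndtsson's theorem on Bergman kernels, survives all convex, respectively
plurisubharmonic, twists that are bounded below, then the weight is convex,
respectively plurisubharmonic. They also obtained the corresponding
conclusions for the domain. We give short proofs of all three of their main
theorems from one construction: a Gaussian centered at the point of
evaluation. The proofs use only quadratic twists, so the theorems hold under
weaker hypotheses.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The purpose of this paper is to simplify the proofs of the converses, due to
Xu and Yang \cite{XY}, of two fundamental results on integration along
fibers. The first of these results belongs to convex analysis and the second
to several complex variables.

For a domain $\Omega\subset\RR^m_t\times\RR^n_x$, we write $p(t,x):=t$ and
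$\Omega_t:=\{x:(t,x)\in\Omega\}$, and for a function $\phi$ on $\Omega$ we
write $\phi_t:=\phi(t,\cdot)$. The same notation is used in
$\CC^m_\tau\times\CC^n_z$. Lebesgue measure is denoted by $\lambda$.

\begin{theorem}[Pr\'ekopa \cite{Prekopa}]
If $\Omega$ and $\phi$ are convex, then
$t\mapsto-\log\int_{\Omega_t}e^{-\phi_t}d\lambda$ is convex on $p(\Omega)$,
unless it is identically $-\infty$.
\end{theorem}

In the complex analogue, the reciprocal of the integral is replaced by a
Bergman kernel. For an upper semi-continuous function $v$ on an open set
$D\subset\CC^n$, let $A^2(D;e^{-v})$ be the space of holomorphic $f$ with
$\|f\|^2:=\int_D|f|^2e^{-v}d\lambda<+\infty$, and put
$$ B_D(z;e^{-v}):=\sup\big\{|f(z)|^2: f\in A^2(D;e^{-v}),\ \|f\|\leq1\big\}. $$
We abbreviate plurisubharmonic to \textit{psh}, and count the constant
$-\infty$ as psh.

\begin{theorem}[Berndtsson \cite{Ber06}]
If $\Omega\subset\CC^m\times\CC^n$ is pseudoconvex and $\varphi$ is psh on
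$\Omega$, then $\log B_{\Omega_\tau}(z;e^{-\varphi_\tau})$ is a psh function
of $(\tau,z)\in\Omega$.
\end{theorem}

Maitani and Yamaguchi \cite{MY} had treated unweighted kernels on
one-dimensional fibers, and Guan and Zhou \cite{GZ} later derived the theorem
from optimal $L^2$ extension. In the opposite direction, the converse $L^2$
theory (see \cite{DWZZ,DNW}) recovers the plurisubharmonicity of a weight
from the $L^2$ theorems it satisfies. Following \cite{DNW}, Xu and Yang
require the conclusions above to persist when an auxiliary weight $\psi$ is
added. Their examples \cite[Sections 2.3 and 3.4]{XY} show that there is no
converse without such a twist.

By a \textit{quadratic weight} we mean a function
$$ \psi(t,x)=k|x-a(t)|^2 \qquad\text{or}\qquad \psi(\tau,z)=k|z-a(\tau)|^2, $$
where $k\geq0$ is an integer and $a$ is a real, respectively complex, affine
map. Quadratic weights are non-negative, and they are convex, respectively
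psh. The three theorems below are those of \cite{XY}, except that the
hypothesis is imposed on quadratic weights only. In \cite{XY} it is imposed on
all convex or psh weights that are bounded below (non-negative, in
Theorem~\ref{Thm:C}). The original statements are therefore contained in
these.\\

We begin with the real case. A function on an open set is called convex if it
is convex on every segment contained in that set.

\begin{mainthm}\label{Thm:A}
Let $\phi$ be continuous on a domain $\Omega\subset\RR^m\times\RR^n$, with
$e^{-\phi_t}$ integrable on $\Omega_t$ for each $t\in p(\Omega)$. Suppose that
$$ t\mapsto-\log\int_{\Omega_t}e^{-\phi_t-\psi_t}d\lambda $$
is convex on $p(\Omega)$ for every quadratic weight $\psi$. Then $\phi$ is
convex. If $p(\Omega)$ is convex, so is $\overline\Omega$.
\end{mainthm}

The hypothesis says that the fiberwise Gaussian smoothings of $e^{-\phi}$ are
log-concave along non-vertical segments. Both conclusions follow at once when
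the variance tends to zero.\\

For the complex case, recall from \cite{XY} that
$\varphi:\Omega\to[-\infty,+\infty)$ is \textit{strongly upper
semi-continuous} if
$\varphi(P)=\varlimsup_{Q\to P,\,Q\notin S}\varphi(Q)$ for every
$P\in\Omega$ and every null set $S$. Such a function is in particular upper
semi-continuous.

\begin{mainthm}\label{Thm:B}
Let $\varphi$ be strongly upper semi-continuous on a domain
$\Omega\subset\CC^m\times\CC^n$, with
$B_{\Omega_\tau}(z;e^{-\varphi_\tau})\not\equiv0$ on $\Omega$. Suppose that
\begin{equation}\label{Eq:Hyp}
\log B_{\Omega_\tau}(z;e^{-\varphi_\tau-\psi_\tau})
\text{ is psh on $\Omega$ for every quadratic weight $\psi$.}
\end{equation}
Then $\varphi$ is psh.
\end{mainthm}

A special case was proved earlier by Li and Zhou \cite{LZ}, and a version for
smooth metrics on projective fibrations is given in \cite{XY2}. The proof in
\cite{XY} is the only one known to us in the generality above. It builds a
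sequence of two-scale weights for each affine disc and computes the limit of
the kernels pointwise, first for continuous $\varphi$. It then controls the
exceptional points by a Lebesgue differentiation theorem with parameters.

Our proof rests on the fact that moving the center of a Gaussian multiplies it
by the squared modulus of a zero-free holomorphic function. Consequently, for
fixed $k$, all the kernels in \eqref{Eq:Hyp} are described by a single psh
function $u_k$ on $\Omega$. The mean-value inequality gives
$\varlimsup u_k\leq\varphi$, and integrating over the center of the Gaussian
forces equality almost everywhere. Neither pointwise asymptotics nor a
differentiation theorem is needed.\\

The same functions $u_k$ detect pseudoconvexity.

\begin{mainthm}\label{Thm:C}
Let $\Omega\subset\CC\times\CC^n$ be a domain each of whose fibers
$\Omega_\tau$ is the interior of its closure. If \eqref{Eq:Hyp} holds with
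$\varphi\equiv0$, then $\Omega$ is pseudoconvex.
\end{mainthm}

The proof in \cite{XY} has two stages. A further family of weights, built by
polynomial approximation, shows that minus the logarithm of the fiberwise
boundary distance is psh. An argument with two cases then passes to the
Euclidean distance and to Hartogs' criterion. We omit the first stage and
reach the same criterion by applying the maximum principle directly to $u_k$.

Several ingredients are borrowed. From \cite{XY} come the strategy of
concentrating the twist near an affine graph, the upper bound by the
mean-value inequality, the treatment of vertical directions as limits, and the
use of the open mapping theorem on translated discs in Section~\ref{Sec:C}.
Approximating a weight by logarithms of Bergman kernels goes back to Demailly
\cite{Dem}. Kernels whose weight is centered at the point of evaluation appear
in the study of Lelong numbers, see Lagerberg \cite{Lag}. The rule for moving a
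Gaussian is the classical translation operator of the Bargmann--Fock space
\cite{Bar}. The only result quoted in our proofs, beyond basic measure theory
and function theory, is Hartogs' criterion.

\section{The necessity of convexity}\label{Sec:A}

\subsection{Gaussian smoothing}

Let $\BB(x;r)$ be the open ball of center $x$ and radius $r$. For integers
$k\geq1$, we define on $\RR^N$
$$ \gamma_k(x):=(k/\pi)^{N/2}e^{-k|x|^2},\qquad
   \mu_k(r):=\int_{\BB(0;r)}\gamma_k\,d\lambda. $$
Then $\int\gamma_k\,d\lambda=1$, and $\mu_k(r)=\mu_1(\sqrt k\,r)$ increases to
$1$ with $k$, for each $r>0$. We take $N=n$ in this section and $N=2n$
afterwards.

If $F\in L^1(\RR^N)$ is continuous at $x$, then $(F*\gamma_k)(x)\to F(x)$.
Indeed, for each $r>0$ the error is at most
$$ \sup_{\BB(x;r)}|F-F(x)|+(k/\pi)^{N/2}e^{-kr^2}\|F\|_{L^1}
   +(1-\mu_k(r))\,|F(x)|. $$

\subsection{The convexity of the function and of the domain}

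\begin{proof}[Proof of Theorem \ref{Thm:A}]
Let $F_t$ be $e^{-\phi_t}$ on $\Omega_t$ and $0$ elsewhere, and set
$$ u_k(t,x):=-\log(F_t*\gamma_k)(x),\qquad (t,x)\in p(\Omega)\times\RR^n. $$
Since $F_t$ is integrable, and continuous at $x$ whenever
$(t,x)\notin\pd\Omega$, we have
\begin{equation}\label{Eq:RealLimit}
u_k\to\phi\ \text{ on }\Omega,\qquad
u_k\to+\infty\ \text{ outside }\overline\Omega.
\end{equation}
The hypothesis says that $t\mapsto u_k(t,a(t))$ is convex on $p(\Omega)$ for
every affine map $a$.

Let $P_0=(t_0,x_0)$ and $P_1=(t_1,x_1)$ be points of $\Omega$ with
$t_0\neq t_1$ and $[t_0,t_1]\subset p(\Omega)$. The points
$P_s:=(1-s)P_0+sP_1$ lie on the graph of an affine map, so
\begin{equation}\label{Eq:Chord}
\varlimsup_{k\to+\infty}u_k(P_s)\leq(1-s)\phi(P_0)+s\phi(P_1),
\qquad 0\leq s\leq1.
\end{equation}
If $[P_0,P_1]\subset\Omega$, the left side equals $\phi(P_s)$. Thus $\phi$ is
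convex on the non-vertical segments in $\Omega$, and by continuity on all
segments in $\Omega$.

If $p(\Omega)$ is convex, then \eqref{Eq:RealLimit} and \eqref{Eq:Chord} give
$[P_0,P_1]\subset\overline\Omega$ for all $P_0,P_1\in\Omega$ with
$t_0\neq t_1$. Such pairs are dense in $\overline\Omega\times\overline\Omega$,
so $\overline\Omega$ is convex.
\end{proof}

\section{The necessity of plurisubharmonicity}\label{Sec:B}

\subsection{Kernels with a moving center}\label{Sec:Moving}

In this subsection, $\varphi$ is any upper semi-continuous function on a
domain $\Omega\subset\CC^m\times\CC^n$. For $k\geq1$ and $(\tau,z)\in\Omega$,
define
$$ u_k(\tau,z):=
   \log B_{\Omega_\tau}\big(z;e^{-\varphi_\tau}\gamma_k(\cdot-z)\big). $$
In other words, $e^{u_k(\tau,z)}$ is the smallest constant for which
\begin{equation}\label{Eq:Def}
|f(z)|^2\leq e^{u_k(\tau,z)}\int_{\Omega_\tau}|f(\zeta)|^2
e^{-\varphi_\tau(\zeta)}\gamma_k(\zeta-z)\,d\lambda_\zeta
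\end{equation}
holds for all $f\in\calO(\Omega_\tau)$ making the integral finite.

Suppose that $\BB(z;r)\subset\Omega_\tau$ and that $\varphi_\tau\leq M$ on
this ball. As $|f|^2$ is subharmonic and $\gamma_k$ is radial, the integral in
\eqref{Eq:Def} is at least $e^{-M}\mu_k(r)|f(z)|^2$. Hence
\begin{equation}\label{Eq:Upper}
u_k(\tau,z)\leq M-\log\mu_k(r).
\end{equation}
Since $\varphi$ is upper semi-continuous and $\mu_k(r)\nearrow1$, the $u_k$
are locally uniformly bounded above, and
\begin{equation}\label{Eq:Sandwich}
u:=\varlimsup_{k\to+\infty}u_k\qquad\text{satisfies}\qquad
u\leq u^*\leq\varphi.
\end{equation}
Here $u^*$ denotes the least upper semi-continuous majorant of $u$.

\begin{lemma}\label{Lem:psh}
If \eqref{Eq:Hyp} holds, then $u^*$ and all the $u_k$ are psh on $\Omega$.
\end{lemma}

\begin{proof}
Let $\psi(\tau,z)=k|z-a(\tau)|^2$ be a quadratic weight with $k\geq1$. For
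fixed $(\tau,z)\in\Omega$, we have
$\psi_\tau(\zeta)=k|\zeta-z|^2+2\Re h(\zeta)$, where
$$ h(\zeta):=k\langle\zeta-z,\,z-a(\tau)\rangle+\tfrac12\psi(\tau,z) $$
is holomorphic in $\zeta$. So $f\mapsto fe^h$ is an isometry of
$A^2(\Omega_\tau;e^{-\varphi_\tau-k|\cdot-z|^2})$ onto
$A^2(\Omega_\tau;e^{-\varphi_\tau-\psi_\tau})$, and it multiplies $|f(z)|^2$
by $e^{\psi(\tau,z)}$. This gives the identity
\begin{equation}\label{Eq:Identity}
\log B_{\Omega_\tau}(z;e^{-\varphi_\tau-\psi_\tau})
=u_k(\tau,z)+\psi(\tau,z)+n\log(k/\pi).
\end{equation}
By \eqref{Eq:Hyp}, $u_k+k|z-a(\tau)|^2$ is therefore psh for every affine $a$.
In particular, $u_k$ is upper semi-continuous and $u$ is Borel measurable.

Let $\triangle\subset\CC$ be the unit disc. If $V=(\eta,\xi)$ is non-vertical,
that is, $\eta\neq0$, then a disc $P+V\overline\triangle\subset\Omega$ lies on
the graph of some affine $a$, where $k|z-a(\tau)|^2$ vanishes. Thus
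$$ v(P)\leq\frac1{2\pi}\int_0^{2\pi}v(P+e^{i\theta}V)\,d\theta $$
holds on such discs for $v=u_k$, and by Fatou's lemma also for $v=u$.

Now let $v$ be one of these functions and let
$P+V\overline\triangle\subset\Omega$ be an arbitrary disc. Choose $P_j\to P$
with $v(P_j)\to v^*(P)$, and non-vertical $V_j\to V$. For large $j$, the discs
$P_j+V_j\overline\triangle$ lie in a fixed compact subset of $\Omega$, so
Fatou's lemma yields
$$ v^*(P)\leq\varlimsup_{j\to+\infty}\frac1{2\pi}\int_0^{2\pi}
   v(P_j+e^{i\theta}V_j)\,d\theta
   \leq\frac1{2\pi}\int_0^{2\pi}v^*(P+e^{i\theta}V)\,d\theta. $$
Hence $v^*$ is psh. As $u_k^*=u_k$, the lemma follows.
\end{proof}

\subsection{Recovering the weight}

\begin{proof}[Proof of Theorem \ref{Thm:B}]
By Lemma \ref{Lem:psh}, it is enough to show that $\varphi=u^*$.

Fix $\tau\in p(\Omega)$ and $f\in A^2(\Omega_\tau;e^{-\varphi_\tau})$, and let
$G_f:=\{z\in\Omega_\tau:f(z)\neq0\}$. Since $\gamma_k$ is bounded,
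\eqref{Eq:Def} applies to $f$. Divide it by $e^{u_k(\tau,z)}$, which is
positive on $G_f$, and integrate over $z\in G_f$. Since $\gamma_k$ has total
mass $1$, Tonelli's theorem gives
$$ \int_{G_f}|f|^2e^{-u_k(\tau,\cdot)}d\lambda
   \leq\int_{G_f}|f|^2e^{-\varphi_\tau}d\lambda<+\infty. $$
By Fatou's lemma, the same inequality holds with $u$ in place of $u_k$. But
$e^{-u}\geq e^{-\varphi}$ everywhere, by \eqref{Eq:Sandwich}. Therefore
\begin{equation}\label{Eq:ae}
u(\tau,\cdot)=\varphi_\tau\quad\text{almost everywhere on }G_f.
\end{equation}

Consider the Borel subsets $S:=\{u<\varphi\}$ and
$Z:=\{B_{\Omega_\tau}(z;e^{-\varphi_\tau})=0\}$ of $\Omega$. By
\eqref{Eq:Hyp} with $\psi=0$, the set $Z$ is the $-\infty$ locus of a psh
function that is not identically $-\infty$, so it is a null set. Each fiber of
$\Omega\setminus Z$ is the union of the open sets $G_f$, hence of countably
many of them. By \eqref{Eq:ae}, every fiber of $S\setminus Z$ is null, and so
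$S$ is null by Fubini's theorem. Strong upper semi-continuity now gives, for
every $P\in\Omega$,
$$ \varphi(P)=\varlimsup_{Q\to P,\,Q\notin S}\varphi(Q)
   =\varlimsup_{Q\to P,\,Q\notin S}u(Q)\leq u^*(P). $$
Together with \eqref{Eq:Sandwich}, this proves $\varphi=u^*$. (Also
$\varphi\not\equiv-\infty$, since $Z\neq\Omega$.)
\end{proof}

\begin{remark}
If $\varphi$ is merely upper semi-continuous, $S$ is still null, and
\eqref{Eq:Sandwich} shows that $\varphi$ agrees almost everywhere with the psh
function $u^*$. This recovers the conclusion of \cite[Remark 3.3]{XY} without
the smoothing lemma used there.
\end{remark}

\section{The necessity of pseudoconvexity}\label{Sec:C}

For a domain $\Omega\subsetneq\CC^N$, let $d_\Omega$ be the Euclidean distance
to $\CC^N\setminus\Omega$. As in \cite{XY}, we use the classical criterion of
Hartogs (see \cite[Theorem 3.3.5]{Krantz}): \textit{$\Omega$ is pseudoconvex if
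$$ \min_{\overline\triangle}d_\Omega\circ\bd
   =\min_{\pd\triangle}d_\Omega\circ\bd $$
for every continuous map $\bd:\overline\triangle\to\Omega$ that is holomorphic
on $\triangle$.}

\begin{proof}[Proof of Theorem \ref{Thm:C}]
Let $u_k$ be the functions of Section \ref{Sec:Moving} for $\varphi\equiv0$.
They are psh by Lemma \ref{Lem:psh}. Suppose that $\Omega$ is not
pseudoconvex. Then the two minima above differ for some disc
$\bd=(\alpha,\beta):\overline\triangle\to\Omega\subset\CC\times\CC^n$. They
still differ after $\alpha(w)$ is replaced by $\alpha(w)+\eps w$ with $\eps$
small, so we may take $\alpha$ non-constant. Write
$$ \min_{\overline\triangle}d_\Omega\circ\bd=r,\qquad
   \min_{\pd\triangle}d_\Omega\circ\bd=r+\rho,\qquad r,\rho>0, $$
and choose $w_0\in\triangle$ and $V=(\eta,\xi)$ with $|V|=r$ and
$$ (\tau_*,z_*):=\bd(w_0)+V\notin\Omega. $$

For $0\leq s<1$, the disc $\bd+sV$ lies in $\Omega$, and $d_\Omega\geq\rho$ on
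its boundary. By \eqref{Eq:Upper} on the boundary and the maximum principle,
\begin{equation}\label{Eq:Max}
u_k(\bd(w)+sV)\leq-\log\mu_k(\rho),\qquad w\in\overline\triangle,\quad
0\leq s<1.
\end{equation}
Since $\alpha$ is an open map on $\triangle$, there are $s_j\in[0,1)$ and
$w_j\in\triangle$ with $s_j\to1$, $w_j\to w_0$ and
$\alpha(w_j)=\alpha(w_0)+(1-s_j)\eta$. Then $\bd(w_j)+s_jV=(\tau_*,z_j)$,
where $z_j\in D:=\Omega_{\tau_*}$ and $z_j\to z_*$. Taking $f\equiv1$ in
\eqref{Eq:Def} and using \eqref{Eq:Max}, we find
$$ \int_D\gamma_k(\zeta-z_j)\,d\lambda_\zeta
   \geq e^{-u_k(\tau_*,z_j)}\geq\mu_k(\rho). $$
Let $j\to+\infty$ with $k$ fixed, and subtract the outer terms from $1$:
$$ \int_{\CC^n\setminus D}\gamma_k(\zeta-z_*)\,d\lambda_\zeta
   \leq\int_{\{|\zeta|>\rho\}}\gamma_k(\zeta)\,d\lambda_\zeta. $$
After multiplication by $(\pi/k)^ne^{k\rho^2}$, the integrand on the left is
at least $1$ on $\BB(z_*;\rho)$. Hence
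$$ \lambda\big(\BB(z_*;\rho)\setminus D\big)
   \leq\int_{\{|\zeta|>\rho\}}e^{k(\rho^2-|\zeta|^2)}d\lambda_\zeta, $$
and the right side tends to $0$ as $k\to+\infty$, by dominated convergence.
The open set $\BB(z_*;\rho)\setminus\overline D$ is thus null, and so empty.
It follows that $z_*$ lies in the interior of $\overline D$, which is $D$.
This contradicts $(\tau_*,z_*)\notin\Omega$.
\end{proof}

\end{document}
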